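# Exactly ghost-free composite matter couplings in massive bi- and multi-gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter couplings that involve both vielbeins of massive bigravity can be consistent up to the scale $\Lambda_3$, but are believed to reintroduce the Boulware–Deser ghost above it. We find an exception. Let bosonic matter couple minimally to a linear combination of vielbeins, and let the spin-2 potential be the determinant of the same combination. We show that the primary and secondary constraints which remove the ghost then exist non-linearly, for any number of vielbeins. We also prove a converse for bigravity. Among all analytic non-derivative couplings of a massive scalar, only those equivalent to this one or to a minimal coupling keep the constraint. For other potentials, no first-derivative scalar self-interactions can restore it.

## 1 Introduction

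Massive gravity [1], bigravity [2] and their multi-vielbein extensions [3] can describe interacting spin-2 fields without the Boulware–Deser (BD) ghost [4]. In the established ghost-free models each matter sector couples to a single metric. Whether matter can couple to several at once is a basic question about the space of consistent spin-2 theories.

The composite metric of [5] and its vielbein version $\tilde E=\sum_I\alpha_IE_I$ [6] are ghost-free in the $\Lambda_3$ decoupling limit, where they were argued to be unique [7]. Melville and Noller [8] enlarged this to an infinite family, built from strings of vielbeins and their inverses, with the same decoupling limit. They raised the question of uniqueness, and suggested that every non-minimal member has a ghost above $\Lambda_3$.

This is also the accepted picture. The composite metric has the ghost [9]. The vielbein version has a Hamiltonian linear in the lapses and shifts [10], but de Rham and Tolley [11] found that the spatial rotations depend on the lapse. They concluded that the ghost is always present in more than two dimensions.

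Two remedies have been proposed. One constrains the rotations by hand and breaks local Lorentz invariance [12]. The other, due to Lüben and Schmidt-May [13], is the closest to our work. It adds an infinite series of matter interactions, obtained from trimetric theory by setting one Planck mass to zero. It produces the potential $\det\tilde E$, and other potentials were left open.

The same determinant, with any number of vielbeins, is the interaction of Hassan and Schmidt-May [14]. Flinckman and Hassan [15] derived the constraints that remove its ghost momenta, under an equal-boost ansatz. There, and in recent applications [16], each matter sector couples to one vielbein in order to avoid ghosts.

Here we show that with the potential $\det\tilde E$ the linear coupling needs no remedy. The spatial symmetrisation conditions are independent of the lapses, which is the vacuum mechanism of [14], and we find that this survives the addition of matter. We obtain the secondary constraints in closed form for arbitrary boosts, which also removes the ansatz of [15]. We then prove that bigravity admits no other exception.

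**Outline:** Section 2 introduces the couplings and section 3 the exceptional theory. Section 4 contains its constraint analysis, and section 5 the uniqueness proof. We conclude in section 6.

**Conventions:** We work in four dimensions with signature $(-+++)$. Greek indices are spacetime indices, $i,j$ are spatial, and $A,B,\dots$ are Lorentz indices. The labels $I,J,K=1,\dots,\mathcal N$ are summed only when indicated. Dots and transposes are taken with $\eta_{AB}$, and $u\wedge v=uv^T-vu^T$. "Ghost-free" refers to the absence of the BD degree of freedom.

## 2 Candidate couplings to matter

### 2.1 The vielbein picture

The ghost-free bigravity potential enters the Lagrangian as $-V$, with

$$V=\det E_1\sum_{n=0}^4\beta_n\,e_n(E_1^{-1}E_2),\qquad \mu\equiv\beta_1+2\beta_2+\beta_3 .\tag{2.1}$$

Here $e_n$ are the elementary symmetric polynomials, and $\mu$ is proportional to the squared Fierz–Pauli mass at $E_1=E_2$. At any point we may set $E_1=1$ and write

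$$E_2=e^{\theta}X,\qquad \theta^T=-\theta,\qquad X=X^T=\sqrt{g_1^{-1}g_2}.\tag{2.2}$$

The Lorentz field $\theta$ is auxiliary. The symmetric vielbein condition is $\theta=0$.

### 2.2 Effective vielbeins

Matter couples minimally to $\tilde g=\tilde E^T\tilde E$. The effective vielbeins of [8] are superpositions of the strings

$$E_I,\qquad E_J^{-T}E_I^{T}E_J,\qquad E_I^{-T}E_J^{T}E_IE_J^{-1}E_I,\qquad\dots\tag{2.3}$$

We call $\tilde E=\sum_I\alpha_IE_I$ the *linear* coupling. We call a potential *aligned* with it if it equals $\lambda\det\tilde E$, up to a separate cosmological constant for each vielbein. For two vielbeins with $\alpha_1+\alpha_2=1$ this means

$$(\beta_1,\beta_2,\beta_3)=\mu\,(\alpha_1^2,\ \alpha_1\alpha_2,\ \alpha_2^2),\qquad \mu=\lambda\alpha_1\alpha_2 .\tag{2.4}$$

| Coupling | Potential | BD constraint in the full theory |
|---|---|---|
| Minimal | any | yes [2] |
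| Linear | aligned | **yes** (section 4) |
| Linear | not aligned | no, even with counterterms (section 5.3) |
| 3- or 5-vielbein string | any | no (section 5.5) |
| Any other analytic coupling | any | only if equivalent to row 1 or 2 (section 5.4) |

*Table 1: Summary for bigravity with $\mu\neq0$. The negative results use a massive scalar as the matter field.*

## 3 Effective cosmological constants and matter loops

An aligned potential is a vacuum energy for the matter sector. The aligned theory can therefore be written without any separate potential:

$$S=\sum_{I}\frac{M_I^2}{2}\int d^4x\,\det E_I\,(R_I-2\Lambda_I)+S_{\rm mat}[\tilde E,\Phi],\qquad \tilde E=\sum_I\alpha_IE_I .\tag{3.1}$$

All $\alpha_I$ are non-zero, and $S_{\rm mat}$ includes $-\lambda\int\det\tilde E$ with $\lambda\ne0$. The non-derivative part of pure matter loops only shifts $\lambda$ [5, 6], so it preserves alignment.

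**Flat vacuum:** Normalise $\sum_I\alpha_I=1$. Then $E_I=1$ is a solution if $M_I^2\Lambda_I=-\lambda\alpha_I$. Writing $E_I=1+h_I/2$ with $h_I$ symmetric, and $\tilde h=\sum_I\alpha_Ih_I$, the mass term is

$$-\frac\lambda8\sum_I\alpha_I\left[\operatorname{tr}(h_I-\tilde h)^2-\big(\operatorname{tr}(h_I-\tilde h)\big)^2\right].\tag{3.2}$$

For $\lambda,\alpha_I>0$ this gives $\mathcal N-1$ Fierz–Pauli fields with positive squared masses. If $\alpha_I\propto M_I^2$, then $\tilde h$ is the massless graviton, as noted for bigravity in [13, 17].

## 4 Constraint analysis

We consider matter whose action has the canonical form

$$S_{\rm mat}=\int d^4x\left(\Pi\,\dot\Phi-\tilde N\rho-\tilde N^ij_i\right).\tag{4.1}$$

Here $\tilde N$, $\tilde N^i$ and $\tilde\gamma_{ij}$ are the ADM variables of $\tilde g$. The density $\rho$ depends on $\tilde\gamma$ but not on its derivatives, and $j_i$ is independent of $\tilde\gamma$. Gauss constraints may be added and play no role. This covers minimally coupled scalars with first-derivative self-interactions, Yang–Mills and Proca fields, and perfect fluids.

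**Result 1.** *For the theory (3.1) with matter (4.1), the following hold on the open set of regular configurations defined in section 4.2.*

*(a) After the Lorentz fields and relative shifts are eliminated, the Hamiltonian is linear in all $\mathcal N$ lapses.*

*(b) Preserving the lapse constraints is equivalent to $\mathcal N-1$ secondary constraints, which contain no lapse or shift.*

*(c) Under a further open rank condition, satisfied at the flat vacuum, the Dirac algorithm ends with $2+5(\mathcal N-1)$ gravitational degrees of freedom.*

### 4.1 ADM decomposition and the symmetric vielbein condition

Decompose the time leg of each vielbein as

$$E_{I0}=N_In_I+N_I^iE_{Ii},\tag{4.2}$$

where $n_I$ is the unit normal to the three Lorentz vectors $E_{Ii}$. These spatial legs depend only on the spatial metric $\gamma_I$ and the Lorentz field of $E_I$. Decompose $\tilde E$ in the same way. Since $\tilde E_i=\sum_I\alpha_IE_{Ii}$, neither $\tilde\gamma$ nor $\tilde n$ contains a lapse or shift.

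**The stress tensor:** Define

$$\tau^\mu_A=\frac{\delta S_{\rm mat}}{\delta\tilde E^A_\mu}=\det\tilde E\;\tilde E^\mu_B\,T^B{}_A .$$

Varying (4.1) with respect to $\tilde N$, $\tilde N^i$ and $\tilde\gamma_{ij}$ gives

$$\sqrt{\tilde\gamma}\,T^{AB}=\rho\,\tilde n^A\tilde n^B-j^i\left(\tilde E_i^A\tilde n^B+\tilde n^A\tilde E_i^B\right)-2\frac{\partial\rho}{\partial\tilde\gamma_{ij}}\tilde E_i^A\tilde E_j^B ,\tag{4.3}$$

with $j^i=\tilde\gamma^{ij}j_j$. Thus *at fixed canonical variables and Lorentz fields, $T^{AB}$ is independent of all lapses and shifts.* It includes the vacuum contribution $-\lambda\eta^{AB}$.

Set $P_A=\sqrt{\tilde\gamma}\,T_{AB}\tilde n^B$. Using $\tilde E^0_B=-\tilde n_B/\tilde N$ and $\tilde E^i_B=\tilde\gamma^{ij}\tilde E_{jB}-\tilde N^i\tilde E^0_B$, we have

$$\tau^0_A=-P_A,\qquad \tau^i_A=\tilde N\sqrt{\tilde\gamma}\,\tilde\gamma^{ij}\,T_{AB}\tilde E_j^B+\tilde N^iP_A .\tag{4.4}$$

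**The Hamiltonian:** The matter Hamiltonian density is $\tilde E_0\cdot P$, as in [10]. The total is $\sum_I(N_I\mathcal C^I+N_I^i\mathcal C^I_i)$, with

$$\mathcal C^I=\mathcal R^I+\alpha_I\,n_I\cdot P,\qquad \mathcal C^I_i=\mathcal R^I_i+\alpha_I\,E_{Ii}\cdot P .\tag{4.5}$$

Here $\mathcal R^I$ and $\mathcal R^I_i$ are the constraints of general relativity for $g_I$. The sum $\mathcal D_i=\sum_I\mathcal C_i^I=\sum_I\mathcal R^I_i+j_i$ generates spatial diffeomorphisms.

**The Lorentz equations:** A Lorentz transformation of $E_I$ alone changes only $S_{\rm mat}$. The resulting equation is $\tau^{\mu[A}E^{B]}_{I\mu}=0$, which says

$$E_I\tilde E^{-1}T=T\tilde E^{-T}E_I^T .$$

Multiply by $\tilde E^TT^{-1}$ on the left and $T^{-1}\tilde E$ on the right. With the notation $\langle u,v\rangle=(T^{-1})_{AB}u^Av^B$, this becomes

$$\langle\tilde E_\mu,E_{I\nu}\rangle=\langle\tilde E_\nu,E_{I\mu}\rangle .\tag{4.6}$$

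This is the symmetric vielbein condition with $\eta_{AB}$ replaced by the inverse of the total stress tensor. By (4.3), its spatial components contain no lapse or shift. The $\alpha_I$-weighted sum of (4.6) is an identity, so only $I\geq2$ need be imposed.

### 4.2 Primary constraints

**Lorentz fields:** The equations

$$\langle\tilde E_{[i},E_{Ij]}\rangle=0,\qquad \mathcal C^I_i=0,\qquad I=2,\dots,\mathcal N\tag{4.7}$$

are $6(\mathcal N-1)$ conditions on the $6(\mathcal N-1)$ relative Lorentz fields. Where their Jacobian is invertible, they determine these fields in terms of canonical variables alone.

**Relative shifts:** Let $W_I=E_{I0}-\tilde N^iE_{Ii}$. Then $n_I\cdot W_I=-N_I$ and $\sum_I\alpha_IW_I=\tilde N\tilde n$. Given (4.7), the $0i$ components of (4.6) read

$$\langle\tilde E_i,W_I\rangle=\tilde N\langle\tilde n,E_{Ii}\rangle .$$

Let $U_I$ be the combination of the $E_{Ij}$ that satisfies $\langle\tilde E_i,U_I\rangle=\langle\tilde n,E_{Ii}\rangle$. Since $\langle\tilde E_i,P\rangle=0$, the solution is

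$$W_I=-\frac{N_I}{n_I\cdot P}\,P+\tilde N\,U_I .\tag{4.8}$$

It remains to impose $\sum_I\alpha_IW_I=\tilde N\tilde n$. Its contraction with $\langle\tilde E_i,\cdot\rangle$ holds automatically. Its contraction with $\tilde n$, using $\tilde n\cdot P=\rho$, gives

$$\tilde N=\kappa\sum_Ia_IN_I,\qquad a_I=\frac{\alpha_I}{n_I\cdot P},\qquad \kappa=\frac{\rho}{1+\sum_I\alpha_I\,\tilde n\cdot U_I}.\tag{4.9}$$

Equations (4.8) and (4.9) fix all relative shifts. Both $a_I$ and $\kappa$ are functions of the canonical variables.

The Lorentz fields and relative shifts have now been solved from their own equations, so we may substitute them into the action. This leaves

$$\mathcal H=\sum_IN_I\,\mathcal C^I+N_1^i\,\mathcal D_i ,\tag{4.10}$$

with $\mathcal C^I$ independent of all lapses and shifts. This proves (a).

**Regular configurations:** We call a configuration *regular* if the steps above are allowed. Explicitly:

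- the $E_I$ and $\tilde E$ are invertible, and the slices are spacelike for each of them;
- $T$, the matrices $\langle\tilde E_i,E_{Ij}\rangle$ and the Jacobian of (4.7) are invertible;
- $\rho$ and the denominators in (4.9) are non-zero.

These conditions are open. They hold when $E_{Ii}=c_I\tilde E_i$ and $T^{AB}={\rm diag}(t_0,t_1,t_1,t_1)$ in the frame of $\tilde n$, with $t_0t_1\neq0$. In that case $U_I=0$ and $n_I\cdot P=\rho\neq0$.

For the Jacobian, vary $\delta E_{Ii}=\theta_IE_{Ii}$ and use the overall Lorentz symmetry to set $\sum_I\alpha_Ic_I\theta_I=0$. Then $T$ and $P$ do not vary. The two equations in (4.7) change by non-zero multiples of $\theta_{I\,ij}/t_1$ and $t_0\,\theta_{I\,0i}$, so the Jacobian is invertible. The regular set thus contains a neighbourhood of the vacuum, and of every FLRW configuration with non-zero total density and pressure.

### 4.3 Secondary constraints

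We compute the brackets of the $\mathcal C^I$ from the Bianchi identities, in the spirit of the covariant analyses [18].

Take initial data with $\mathcal C^I=\mathcal D_i=0$, choose arbitrary lapses, and evolve with (4.10). Only finitely many time derivatives at the initial instant are needed. All field equations then hold, except possibly those of $N_I$ and $N_1^i$. Hence $\mathcal E^\mu_{IA}=\delta S/\delta E^A_{I\mu}$ is an algebraic linear combination of the constraints. By (4.2),

$$\mathcal E^0_{IA}=\mathcal C^In_{IA}-\mathcal C^I_i\,\gamma_I^{ij}E_{IjA}.$$

Initially $\dot{\mathcal D}_i=0$, because the $\mathcal C^I$ are spatial scalar densities. The only non-zero first derivatives of $\mathcal E_I$ therefore come from $\dot{\mathcal C}^I$.

Let $\omega_I$ be the Levi-Civita spin connection of $E_I$. The covariant divergence of $\mathcal E_I$ receives no contribution from the Einstein–Hilbert term. At the initial time we obtain

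$$\dot{\mathcal C}^I\,n_{IA}=\alpha_I\left(\partial_\mu\tau^\mu_A+\omega_{I\mu A}{}^{B}\,\tau^\mu_B\right).\tag{4.11}$$

Contract with $P^A$ and insert (4.4). The terms containing $\omega_{I0}$ and $\tilde N^i$ vanish by antisymmetry, leaving

$$\dot{\mathcal C}^I=a_I\left(\Xi+\tilde N\,\Psi_I\right),\qquad \Psi_I=\sqrt{\tilde\gamma}\,\tilde\gamma^{ij}\,P_A\,\omega_{Ii}^{AB}\,T_{BC}\,\tilde E_j^C .\tag{4.12}$$

The quantity $\Xi=P^A\partial_\mu\tau^\mu_A$ is the same for every $I$.

The spatial connection is fixed by the Gauss–Weingarten equation

$$\partial_iE_{Ij}+\omega_{Ii}E_{Ij}=\Gamma^k_{ij}[\gamma_I]\,E_{Ik}+K^I_{ij}\,n_I ,$$

in which the extrinsic curvature $K^I_{ij}$ is a function of $\gamma_I$ and its momentum. So the Lorentz-invariant differences $\Psi_I-\Psi_J$ are functions on phase space.

To find $\Xi$, use the Noether identity for time diffeomorphisms. On the matter equations it reads

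$$\sum_I\left[\mathcal E^\mu_{IA}\,\partial_0E^A_{I\mu}-\partial_\mu(\mathcal E^\mu_{IA}E^A_{I0})\right]=0 .$$

At the initial time this is $\sum_IN_I\dot{\mathcal C}^I=0$. With (4.9) and (4.12) it gives $\Xi=-\kappa\sum_Ja_JN_J\Psi_J$. The lapses were arbitrary, so on the primary constraint surface

$$\{\mathcal C^I(x),\mathcal C^J(y)\}=\Omega^{IJ}\,\delta^3(x-y),\qquad \Omega^{IJ}=\kappa\,a_Ia_J\,(\Psi_I-\Psi_J).\tag{4.13}$$

By (4.12) and (4.13), all the $\dot{\mathcal C}^I$ vanish if and only if

$$\Psi_I-\Psi_1=0,\qquad I=2,\dots,\mathcal N .\tag{4.14}$$

This proves (b). No restriction on the boosts was made. The case $T^{AB}=-\lambda\eta^{AB}$ is the theory of [14].

**Mini-superspace check:** Take flat FLRW metrics with scale factors $b_I$, and set $v_I=\dot b_I/N_I$ and $\tilde b=\sum_I\alpha_Ib_I$. Then $\mathcal C^I=\mathcal R^I+\alpha_I\rho$, and $\partial\rho/\partial\tilde b=-3\tilde b^2t_1$. A direct computation gives

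$$\{\mathcal C^I,\mathcal C^J\}=3\tilde b^2t_1\,\alpha_I\alpha_J\,(v_I-v_J).$$

This agrees with (4.13), since here $\kappa=\rho$, $a_I=\alpha_I/\rho$ and $\Psi_I=3\tilde b^2\rho\,t_1v_I$.

### 4.4 Degree of freedom counting

We first show that preserving (4.14) gives algebraic equations for the lapses. Write $\mathcal C^K[f]=\int f\,\mathcal C^K$. Where (4.14) also holds, the flow of each $\mathcal C^K[f]$ is tangent to the primary constraint surface. We may therefore use (4.13) inside a second bracket. As $\Omega^{KK}=0$, the Jacobi identity for $\mathcal C^J$, $\mathcal C^K[f]$ and $\mathcal C^K[h]$ gives

$$f(x)\,\{\Omega^{JK}(x),\mathcal C^K[h]\}=h(x)\,\{\Omega^{JK}(x),\mathcal C^K[f]\}.$$

Choosing $f=1$ near $x$ shows that $\{\Psi_J-\Psi_K,\mathcal C^K[h]\}$ contains no derivatives of $h$. Writing $\Psi_I-\Psi_1=(\Psi_I-\Psi_K)-(\Psi_1-\Psi_K)$, we obtain

$$\frac{d}{dt}(\Psi_I-\Psi_1)=\sum_K\mathcal M_{IK}N_K ,\tag{4.15}$$

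where $\mathcal M$ is an $(\mathcal N-1)\times\mathcal N$ matrix of phase-space functions. The rank condition in (c) is that $\mathcal M$ has rank $\mathcal N-1$.

At the flat vacuum we can evaluate $\mathcal M$ with constant lapses. The scale factor equations give $2M_I^2\dot v_I=-\lambda\alpha_I(N_I-\tilde N)$, and so

$$\dot\Psi_I=\frac{3\lambda^3}{2M_I^2}\,\alpha_I(N_I-\tilde N).$$

If these are all equal, then $\alpha_I(N_I-\tilde N)=cM_I^2$ for some $c$. Summing over $I$ gives $c=0$, so all lapses are equal. The rank is therefore $\mathcal N-1$.

Wherever this rank holds, (4.15) fixes the relative lapses and the algorithm stops. The $\mathcal D_i$ and one combination of the $\mathcal C^I$ are first class. The other $\mathcal N-1$ combinations pair with (4.14) as second-class constraints. The gravitational phase space has dimension

$$12\mathcal N-2\cdot4-2(\mathcal N-1)=2\,[\,2+5(\mathcal N-1)\,]$$

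per point, which proves (c).

### 4.5 Comparison with earlier analyses

The explicit calculation of [11] uses the three-dimensional potential $\epsilon_{ABC}\,e^A\wedge f^B\wedge f^C$ with matter coupled to $e+\alpha f$. That potential is not aligned, so the calculation does not conflict with ours. It is the extension of its conclusion to every potential that fails.

In the model of [13], the auxiliary vielbein interacts with $E_1$ and $E_2$ only through $\tilde E$. Eliminating it gives a matter Lagrangian minimally coupled to $\tilde E$, which is again of the form (3.1). Result 1 thus supplies a constraint analysis for that model, and shows that its extra interactions are not needed to remove the ghost.

## 5 Uniqueness

Consider bigravity with the potential (2.1), where $\mu\neq0$, and the matter Lagrangian

$$\mathcal L_{\rm mat}=-\tfrac12\sqrt{-\tilde g}\left(\tilde g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi+m^2\chi^2\right)+\mathcal L_{\rm ct},\qquad m\neq0 .\tag{5.1}$$

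Here $\tilde g(E_1,E_2)$ is any non-derivative tensor that is invariant under the overall Lorentz symmetry and analytic near $E_1=E_2$. We normalise it to equal $g_1$ there. This includes superpositions of the strings (2.3) with arbitrary analytic scalar coefficients.

The counterterm $\mathcal L_{\rm ct}$ is any covariant analytic function of $E_1$, $E_2$, $\chi$ and $\partial\chi$ that is at least quartic in the scalar. Corrections of the type used in [13] have this form. We take the branch of $\theta$ connected to zero, which is unique since $\mu\ne0$.

**Result 2.** *Suppose this theory has the primary BD constraint for all $X$ near $1$ and all small scalar fields. Then:*

*(i) At $\theta=0$, $\tilde g$ is the metric of $\alpha_1E_1+\alpha_2E_2$, for constants with $\alpha_1+\alpha_2=1$.*

*(ii) Either $\alpha_1\alpha_2=0$, or the potential is aligned as in (2.4).*

*(iii) If $\mathcal L_{\rm ct}=0$, then after $\theta$ is eliminated the Lagrangian equals that of the linear coupling, to all orders.*

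Conversely, the linear couplings allowed by (ii) are ghost-free, by [2] and Result 1. Part (i) agrees with the decoupling limit arguments of [7]; we include a direct proof.

### 5.1 The test

Set $E_1=1$ at a point and let $k=dt$. By covariance, $k$ may be any timelike vector. Varying the lapse and shift of $g_2$ at fixed spatial metric gives the family

$$E_2=e^\theta\,(X+\xi k^T),\qquad \xi\in\mathbb R^4 ,$$

with $\xi$ an affine function of that lapse and shift. Let $\mathcal H(\xi)$ be the potential and matter part of the Hamiltonian, with $\theta$ eliminated. The primary BD constraint exists precisely when the Hessian $\mathcal H''$ is degenerate [19]. The lapse and shift of $g_1$ can be held fixed because of diffeomorphism invariance.

For the linear coupling, the Hamiltonian is affine in $\xi$ at fixed $\theta$. Differentiating $\partial\mathcal H/\partial\theta=0$ then gives

$$\mathcal H''(\xi,\xi)=-\mathcal H_{\theta\theta}(\delta_\xi\theta,\delta_\xi\theta),\tag{5.2}$$

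where $\delta_\xi\theta$ is the derivative of the solution $\theta$ in the direction $\xi$.

**Without matter:** Write the Hessian of $V(e^\theta X)$ at $\theta=0$ as a quadratic form $Q_X$ in the variable $X\theta+\theta X$. Since $V(e^\theta)=V(1)+\frac\mu2\operatorname{tr}\theta^2+\dots$, we have $Q_1(F)=\frac\mu4\operatorname{tr}F^2$. The solution $\theta$ makes $E_2$ symmetric, so $X\delta_\xi\theta+\delta_\xi\theta X=-\xi\wedge k$. Hence

$$\mathcal H_0''(\xi,\xi)=-Q_X(\xi\wedge k).$$

This form annihilates $k$, and is non-degenerate on $k^\perp$ for $X$ near $1$.

**With matter:** Scale $\chi$ and its momentum by $\epsilon$. For small $\epsilon$, degeneracy is equivalent to the vanishing of the stationary value

$$\sigma=\operatorname*{stat}_{\nu\in k^\perp}\ \mathcal H''(k+\nu,k+\nu).\tag{5.3}$$

The stationary point has $\nu=O(\epsilon^2)$. A change $\epsilon^r\delta\mathcal H$ in the Hamiltonian therefore changes $\sigma$, at leading order, by $\epsilon^r\,d^2\delta\mathcal H/ds^2$. The derivative is taken along the line

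$$X(s)=X+s\,kk^T .\tag{5.4}$$

### 5.2 Second order: the effective metric

At order $\epsilon^2$ we may set $\theta=0$ in the matter term. The scalar Hamiltonian must then be affine along (5.4).

Take $X={\rm diag}(x_0,\dots,x_3)$. Invariance under rotations by $\pi$ about the spatial axes forces $\tilde g={\rm diag}(-w_0^2,w_1^2,w_2^2,w_3^2)$. Permuting the $x_A$ permutes the $w_A$. This holds because the Taylor coefficients of $\tilde g$ are covariant under the complexified Lorentz group, which realises all such permutations.

With $k$ along the time axis, $s$ shifts $x_0$. The scalar Hamiltonian is

$$\tfrac12\Big[C_0\Pi_\chi^2+\sum_iC_i(\partial_i\chi)^2+m^2\mathcal V\chi^2\Big],\qquad \mathcal V=w_0w_1w_2w_3,\quad C_0=\frac{w_0^2}{\mathcal V},\quad C_i=\frac{\mathcal V}{w_i^2}.$$

All five coefficients must be polynomials of degree at most one in $x_0$. They obey $C_1C_2C_3=\mathcal V^2C_0$. By unique factorisation, at least two of the $C_i$ are $x_0$-independent multiples of $\mathcal V$. It follows that

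$$\frac{\partial w_1}{\partial x_0}\,\frac{\partial w_2}{\partial x_0}=0$$

everywhere. By analyticity one factor vanishes identically, and by permutation symmetry $\partial w_A/\partial x_B=0$ for all $A\neq B$.

Since $\mathcal V$ is affine in $x_0$, we get $w_A=\alpha_1+\alpha_2x_A$. Lorentz-diagonalisable matrices contain an open set, so analyticity gives $\tilde g|_{\theta=0}=w^2$ with $w=\alpha_1+\alpha_2X$. This proves (i).

### 5.3 Fourth order: the potential

**Comparison with the linear coupling:** Eliminate $\theta$ in our theory and in the linear coupling with the same $\alpha_I$. By (i), the two Lagrangians first differ at some order $r\geq4$, if at all. Call this difference $\epsilon^r\Delta_r(X,q,\chi)$, where $q=w^{-1}\partial\chi$. It is Lorentz invariant, analytic in $X$, polynomial in $q$ and $\chi$, and independent of $k$.

The Hamiltonians differ by $-\epsilon^r\Delta_r$ at leading order. At that order,

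$$q=-\tilde n\,\Pi_\chi/\sqrt{\tilde\gamma}+\tilde\gamma^{ij}\tilde E_j\,\partial_i\chi$$

involves only the spatial legs of $w$. It is therefore constant along (5.4), and

$$\sigma=\sigma_{\rm lin}-\epsilon^r\frac{d^2}{ds^2}\Delta_r(X+skk^T,q,\chi)+O(\epsilon^{r+1}).\tag{5.5}$$

The $\Delta_r$ term is a *polynomial* in $k$. We now show that $\sigma_{\rm lin}$ is not, unless (ii) holds.

**The Lorentz field:** For the linear coupling, write $\theta=\epsilon^2\theta_2+\dots$ along (5.4), and set $F=X\theta_2+\theta_2X$. In this subsection $T$ is the scalar stress tensor, equal to $qq^T$ plus a multiple of the identity. The Lorentz equation equates the antisymmetric parts of

$$E_2\,V'(E_2)\qquad\text{and}\qquad \epsilon^2\alpha_2\det\tilde E\;E_2\tilde E^{-1}T ,$$

where $\delta V=\operatorname{tr}(V'\delta E_2)$.

Work in the eigenbasis of $X$, with $A,B,C,D$ all distinct. The first matrix is a polynomial in $E_2$ with scalar coefficients. Its antisymmetric part is $\frac12\epsilon^2\mu_{CD}F^A{}_B$, where

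$$\mu_{CD}=\frac{x_A\partial_AV-x_B\partial_BV}{x_A-x_B}=\beta_1+\beta_2(x_C+x_D)+\beta_3x_Cx_D .$$

For the second we use $x_Aw_B-x_Bw_A=\alpha_1(x_A-x_B)$. The result is

$$F^A{}_B=\alpha_1\alpha_2\,\frac{w_Cw_D}{\mu_{CD}}\,[X,T]^A{}_B .\tag{5.6}$$

Let $Y=X-1$, with eigenvalues $y_A$. Then

$$\mu_{CD}=\mu\,w_Cw_D+\delta_1(y_C+y_D)+\delta_2\,y_Cy_D ,$$

$$\delta_1=\beta_2+\beta_3-\alpha_2\mu,\qquad \delta_2=\beta_3-\alpha_2^2\mu .$$

Alignment is equivalent to $\delta_1=\delta_2=0$. Suppose it fails, and let $\delta_n$ be the first non-zero one.

Introduce the tensors

$$\mathsf N_l(Y)^A{}_B=\frac1{l!}\,\delta^{AC_1\dots C_l}_{BD_1\dots D_l}\,Y^{D_1}{}_{C_1}\cdots Y^{D_l}{}_{C_l}.$$

The $A$th eigenvalue of $\mathsf N_l$ is $e_l$ of the other three $y$'s. Hence $[\mathsf N_{n+1},T]^A{}_B=-e_n(y_C,y_D)[Y,T]^A{}_B$, and (5.6) becomes

$$F=\frac{\alpha_1\alpha_2}{\mu}[Y,T]+\frac{\alpha_1\alpha_2\delta_n}{\mu^2}[\mathsf N_{n+1}(Y),T]+O(Y^{n+2}).\tag{5.7}$$

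Define $Z=d\mathsf N_{n+1}/ds$ and $z=Zq$. The symmetric matrix $Z$ has degree $n$ in $Y$ and degree two in $k$. Antisymmetry gives $Zk=0$, so $z\cdot k=0$. Differentiating (5.7),

$$\frac{dF}{ds}=\frac{\alpha_1\alpha_2}{\mu}(k\cdot q)\,k\wedge q+\frac{\alpha_1\alpha_2\delta_n}{\mu^2}\,z\wedge q+O(Y^{n+1}).\tag{5.8}$$

**The obstruction:** Insert $\xi=k+\epsilon^2\nu$ into (5.2). We have

$$X\frac{d\theta_2}{ds}+\frac{d\theta_2}{ds}X=\frac{dF}{ds}-(\theta_2k)\wedge k ,$$

and the last term can be absorbed into $\nu$. Therefore

$$\sigma_{\rm lin}=-\epsilon^4\operatorname*{stat}_\nu\,Q_X\!\left(\frac{dF}{ds}-\nu\wedge k\right)+O(\epsilon^6).$$

The first term of (5.8) is also absorbed into $\nu$. To lowest order in $Y$ we may then use $Q_1$, for which the stationary value projects $z\wedge q$ orthogonally to $k$. The $\epsilon^4$ coefficient of $\sigma_{\rm lin}$ is

$$\frac{(\alpha_1\alpha_2\delta_n)^2}{2\mu^3}\left[z^2q^2-(z\cdot q)^2-\frac{z^2\,(q\cdot k)^2}{k^2}\right]+O(Y^{2n+1}).\tag{5.9}$$

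Suppose $\alpha_1\alpha_2\neq0$ and $\sigma=0$. By (5.5), the bracket in (5.9) then equals a polynomial in $k$ on an open set. This requires $z^2(q\cdot k)^2$ to vanish for every null $k$.

It does not. Take $k=(1,1,0,0)$ and $Y$ diagonal. The third spatial axis is then an eigenvector of $Z$, with eigenvalue

$$e_n(y_0,y_2)-e_n(y_1,y_2)=(y_0-y_1)\,y_2^{\,n-1}.$$

So $z^2=q\cdot Z^2q$ is a non-zero polynomial in $q$ for generic $Y$, and so is $z^2(q\cdot k)^2$. This contradiction proves (ii).

### 5.4 All orders

When (ii) holds, the linear coupling has the constraint, so $\sigma_{\rm lin}=0$ exactly. Set $\mathcal L_{\rm ct}=0$ and suppose that a first non-zero difference $\Delta_r$ exists. By (5.5), each of its homogeneous components in $Y$ is affine along every line $Y+skk^T$. The condition is polynomial in $k$, so it holds for all $k$.

Put $q$ along the time axis, and first suppose $Y_{0i}=0$. A spatial rotation makes $Y$ diagonal. The configuration is then invariant under rotations by $\pi$ about all three axes. No non-zero antisymmetric tensor has this invariance, so the unique solution is $\theta=0$ in both theories. By (i) their Lagrangians agree, and $\Delta_r=0$.

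The same rotations force the spatial vector $\partial\Delta_r/\partial Y_{0i}$ to vanish. Thus each component of $\Delta_r$ vanishes, with all its first $Y$-derivatives, on the subspace $Y_{0i}=0$.

For general $Y$, choose $k_0=1$ and $k_i=Y_{0i}$. Then $Y-kk^T$ lies in this subspace. An affine function that vanishes with its derivative at one point of a line vanishes on the whole line. Hence $\Delta_r=0$ for all timelike $q$, and therefore identically. This contradiction proves (iii).

### 5.5 The vielbein strings

With $E_1=1$, the 3- and 5-vielbein strings in (2.3) are $E_2^T$ and $E_2^TE_2^{-1}$, up to exchanging the labels. To first order in $\theta$ their metrics are

$$X^2+[\theta,X^2]\qquad\text{and}\qquad 1+X^{-1}[\theta,X^2]X^{-1}.$$

At $\theta=0$ these are $g_2$ and $g_1$. By (iii), each could be ghost-free only if it reproduced the corresponding minimal coupling.

However, both metrics contain the term $2[\theta,Y]$. To lowest order the $\theta$-dependent Lagrangian is $\epsilon^2\operatorname{tr}(\theta[Y,T])-\frac\mu2\operatorname{tr}\theta^2$. Eliminating $\theta$ gives

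$$\Delta_4=\frac1{2\mu}\operatorname{tr}\,[Y,qq^T]^2+O(Y^3)\neq0 .$$

Both strings therefore have the ghost, as anticipated in [8].

The composite metric of [5] can be treated in the same way. It has no $\theta$-dependence, whereas the metric of the linear coupling contains $\alpha_1\alpha_2[\theta,Y]$. For $\alpha_1\alpha_2\neq0$ it therefore fails (iii), even with an aligned potential, in agreement with [9].

## 6 Conclusions

We have determined which non-derivative composite couplings in bigravity remain free of the BD ghost beyond the decoupling limit.

- **Existence.** The linear coupling with potential $\lambda\det\tilde E$ has all the constraints needed to remove the ghost. This holds for any number of vielbeins and any matter of the form (4.1). The expectation that every non-minimal coupling has a ghost is therefore false.
- **Secondary constraints.** These are given in closed form by (4.12) and (4.14). Without matter they establish the constraint structure of the theory of [14] for arbitrary boosts.
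- **Uniqueness.** For a massive scalar, every other analytic coupling either reduces to this one or to a minimal coupling, or has the ghost.
- **No other completions.** If the potential is not aligned, the pole in (5.9) cannot be cancelled by first-derivative scalar interactions. Within this class, that settles the question left open in [13].

Several questions remain. Fermions couple to derivatives of $\tilde E$ and so fall outside (4.1), as do loop-induced curvature terms for $\tilde g$. Our analysis does not cover non-regular configurations, such as those where the matter pressure equals $\lambda$ and $T$ is singular. Result 2 is limited to two vielbeins. Finally, the absence of the BD mode does not by itself raise the strong coupling scale or guarantee that the remaining modes are stable on every background.
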